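\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\Ff}{\mathfrak{F}}
\newcommand{\Gg}{\mathfrak{G}}
\newcommand{\Dd}{\mathfrak{D}}
\newcommand{\La}{\mathcal{L}}

\title{Wreath Products of Three Distributive Forest Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hahn, Krebs and Straubing (2018) proved that finite 2-distributive forest
algebras recognize only languages definable in Propositional Dynamic Logic
(PDL). Their proof combines forest categories with a long approximation
argument, and produces a wreath product of four finite distributive algebras.
We give a short, elementary proof, based on one lemma about adding subtrees to
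a forest and two inductions on height. It produces three factors, which is
optimal. We also give a short proof that 2-distributivity is decidable.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Deciding whether a regular language of finite forests can be defined in PDL is
a long-standing problem. Boja\'nczyk, Straubing and Walukiewicz~\cite{BSW}
translated it into algebra: the PDL languages are those recognized by iterated
wreath products of finite distributive forest algebras. Straubing~\cite{S13}
found identities, the $k$-fold distributive laws, that hold in every such
product with $k$ factors. This raises the question whether the identities
suffice for definability.

Hahn, Krebs and Straubing~\cite{HKS} answered the question for $k=2$: a finite
2-distributive algebra always divides a wreath product of four finite
distributive algebras. We know of no other proof of their theorem. Three of the
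factors come from a Separation Lemma, which concerns regular languages that
have no path set in common. The fourth comes from a Local-Global Theorem for
forest categories, together with the Derived Category Theorem of~\cite{S18}.
Most of the work lies in the Separation Lemma. Its proof uses two families of
approximating languages, an automaton for normal forms, and a height threshold,
with separate arguments below and above the threshold.

Here we prove the theorem directly, with three factors. We keep the plan
of~\cite{HKS}, separation followed by a local-global step, and our languages
$K(f,g)$ are a variant of the sets $\Pi\langle R,S\rangle$ in the appendix of
that paper. The device of adding a child without changing the type of a tree
also appears there. The new ingredient is a Lifting Lemma, which shows that the
$K(f,g)$ are regular, and that it is enough to record at each node which of
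them contain all the paths below it. None of the machinery listed above is then
needed. Testing whether all paths of a tree lie in a regular word language is a
classical idea from the theory of deterministic top-down automata; see
Vir\'agh~\cite{V} and L\"oding and Thomas~\cite{LT}.

\subsection{Outline of the paper}

Sections~\ref{sec:background} and~\ref{sec:pdl} contain the definitions.
Section~\ref{sec:paths} describes what one distributive factor can compute.
The main result is proved in Section~\ref{sec:main}, and decidability in
Section~\ref{sec:decide}. Beyond basic facts on forest algebras and regular
word languages, the proofs rely on one outside result, Theorem~\ref{thm:bsw}.
It is used only to translate the finished wreath product into PDL.

\section{Background on Forests and Forest Algebras}\label{sec:background}

We follow the conventions of~\cite{HKS}. Let $\Sigma$ be a finite alphabet.
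Inductively, a \emph{forest} is a finite set of trees, and a \emph{tree} is an
expression $a[f]$ with $a\in\Sigma$ and $f$ a forest. We write $+$ for union
and $0$ for the empty forest, and we identify a tree $t$ with the forest
$\{t\}$. A \emph{tree of $f$} always means a member of the set $f$. A
\emph{context} is a forest with one leaf replaced by a hole, into which a
forest or another context can be inserted.

\begin{defin}[Forest Algebras, \cite{BW}]
A \emph{forest algebra} $\Ff=(H,V)$ consists of a monoid $(H,+,0)$ and a monoid
$V$ acting faithfully on the left of $H$, such that each map $x\mapsto h+x$,
for $h\in H$, is the action of an element of $V$.
\end{defin}

As in~\cite{HKS}, the monoid $H=H_\Ff$ is always commutative and idempotent. It
is partially ordered by $h\le h'\iff h+h'=h'$, and sums are least upper bounds.

Forests and contexts form the free forest algebra $\Sigma^\Delta$. Any choice
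of elements $\phi(a)\in V$, for $a\in\Sigma$, extends uniquely to a morphism
$\phi:\Sigma^\Delta\to\Ff$. On forests it is given by
\[
\phi(0)=0,\qquad \phi(f+g)=\phi(f)+\phi(g),\qquad \phi(a[f])=\phi(a)\phi(f).
\]
We call $\phi(f)$ the \emph{type} of $f$. A forest language is
\emph{recognized} by $\phi$, and by $\Ff$, if membership in it depends only on
the type. An algebra \emph{divides} $\Gg$ if it is a quotient of a subalgebra
of $\Gg$.

\paragraph{Paths and Quotients}
The \emph{path set} of a forest $f$ is the finite set of words
\[
\pi(f)=\{\varepsilon\}\cup\bigcup_{a[g]\in f}a\,\pi(g).
\]
For a word language $K$, put $a^{-1}K=\{w: aw\in K\}$. For a forest $f$, put
$a^{-1}f=\sum_{a[g]\in f}g$. Then
\begin{equation}\label{eq:paths}
\pi(f+g)=\pi(f)\cup\pi(g),\qquad
\pi(a^{-1}f)=\{\varepsilon\}\cup a^{-1}\pi(f).
\end{equation}
If a finite family of word languages is closed under all quotients
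$K\mapsto a^{-1}K$, then its members are regular, since the family can serve as
the state set of an automaton.

\section{PDL, Wreath Products and 2-Distributivity}\label{sec:pdl}

The \emph{wreath product} $(H_1,V_1)\wr(H_2,V_2)$ is the forest algebra
$(H_1\times H_2,\;V_1^{H_2}\times V_2)$ with componentwise addition and the
action
\[
(u,v)(h_1,h_2)=(u(h_2)h_1,\;vh_2).
\]
The operation is associative up to isomorphism. An algebra $(H,V)$ is
\emph{distributive} if $v(h+h')=vh+vh'$ for all $v\in V$ and $h,h'\in H$.

\begin{theorem}[{\cite[Section 5]{BSW}}]\label{thm:bsw}
The forest languages definable in PDL are exactly those recognized by iterated
wreath products of finite distributive algebras.
\end{theorem}

\begin{defin}[2-Distributivity, \cite{HKS}]
An algebra $\Ff$ is \emph{2-distributive} if
\[
\pi(f)=\pi(g)\quad\Longrightarrow\quad\phi(p(f+g))=\phi(pf)+\phi(pg)
\]
for all alphabets $\Sigma$, morphisms $\phi:\Sigma^\Delta\to\Ff$, contexts $p$
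and forests $f,g$.
\end{defin}

\section{Colored Paths}\label{sec:paths}

In this section, $\gamma:\Sigma^\Delta\to\Gg$ is a morphism into a finite
algebra. We color each node with the $\gamma$-value of the forest below it. The
\emph{colored paths} of $f$ are the following words over $\Sigma\times H_\Gg$:
\[
\pi_\gamma(f)=\{\varepsilon\}\cup
\bigcup_{a[g]\in f}(a,\gamma(g))\,\pi_\gamma(g).
\]
Both inductions in Section~\ref{sec:main} rest on the next observation.

\begin{prop}\label{prop:descent}
If $\pi_\gamma(f)\subseteq\pi_\gamma(g)$ and $a[F]$ is a tree of $f$, then $g$
has trees $a[g_1],\dots,a[g_n]$, with $n\ge1$, such that
$\gamma(g_i)=\gamma(F)$ for all $i$ and
$\pi_\gamma(F)\subseteq\pi_\gamma(g_1+\dots+g_n)$.
\end{prop}

\begin{proof}
Take all trees of $g$ whose root has label $a$ and color $\gamma(F)$. Every
word of the nonempty set $(a,\gamma(F))\,\pi_\gamma(F)$ is a colored path of
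one of them.
\end{proof}

One distributive factor can test regular properties of colored paths. This is
known from~\cite{BSW}; we include the construction.

\begin{prop}\label{prop:factor}
Let $\mathcal K$ be a finite family of regular word languages over
$\Sigma\times H_\Gg$. There are a finite distributive algebra $\Dd$ and a
morphism $\gamma':\Sigma^\Delta\to\Dd\wr\Gg$ such that, whenever
$\gamma'(f)=\gamma'(g)$, we have $\gamma(f)=\gamma(g)$ and
\[
\pi_\gamma(f)\subseteq K\iff\pi_\gamma(g)\subseteq K
\qquad\text{for all }K\in\mathcal K.
\]
\end{prop}

\begin{proof}
Let $\mu:(\Sigma\times H_\Gg)^*\to M$ be a morphism into a finite monoid that
recognizes every $K\in\mathcal K$. Let $H_\Dd$ consist of the subsets of $M$
that contain $1$, under union. Let $V_\Dd$ consist of the maps
$X\mapsto Y\cup mX$ with $Y\in H_\Dd$ and $m\in M$. These maps form a monoid
and preserve binary unions, so $\Dd$ is a finite distributive forest algebra.
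Put $\gamma'(a)=(u_a,\gamma(a))$, where $u_a(c)$ is the map
$X\mapsto\{1\}\cup\mu(a,c)X$. By induction on $f$,
\[
\gamma'(f)=\bigl(\mu(\pi_\gamma(f)),\,\gamma(f)\bigr),
\]
and the first component determines whether $\pi_\gamma(f)\subseteq K$.
\end{proof}

\begin{prop}\label{prop:cover}
Let $\phi$ be another morphism from $\Sigma^\Delta$ into a finite algebra.
There are a finite distributive algebra $\Dd$ and a morphism
$\gamma^+:\Sigma^\Delta\to\Dd\wr\Gg$ such that, whenever
$\gamma^+(f)=\gamma^+(g)$, we have $\gamma(f)=\gamma(g)$ and
\[
\pi_\gamma(f)\subseteq\pi_\gamma(g')
\quad\text{for some forest $g'$ with }\phi(g')=\phi(g).
\]
\end{prop}

\begin{proof}
Call a forest language $\La$ \emph{saturated} if membership of $f$ in $\La$
depends only on $(\phi(f),\gamma(f))$. Put
$\Pi(\La)=\bigcup_{f\in\La}\pi_\gamma(f)$. Then
$(a,c)^{-1}\Pi(\La)=\Pi(\La')$, where
\[
\La'=\{f:\gamma(f)=c\text{ and }a[f]+e\in\La\text{ for some forest }e\},
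\]
and $\La'$ is saturated if $\La$ is. The languages $\Pi(\La)$ with $\La$
saturated thus form a finite family closed under quotients, so they are
regular. Let $\gamma^+$ be the morphism that Proposition~\ref{prop:factor}
gives for this family.

Suppose $\gamma^+(f)=\gamma^+(g)$, and let $\La=\phi^{-1}(\phi(g))$. Since
$\Pi(\La)$ contains $\pi_\gamma(g)$, it contains $\pi_\gamma(f)$. For each word
of the finite nonempty set $\pi_\gamma(f)$, choose a forest in $\La$ having it
as a colored path. Let $g'$ be the sum of these forests. By idempotence,
$\phi(g')=\phi(g)$.
\end{proof}

\section{Main Result}\label{sec:main}

\begin{theorem}\label{thm:main}
Every finite 2-distributive forest algebra divides a wreath product of three
finite distributive algebras, and every language it recognizes is definable in
PDL.
\end{theorem}

Fix a morphism $\phi$ from $\Sigma^\Delta$ into a finite algebra $\Ff=(H,V)$.
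Types and the notation $\gamma^+$ refer to this $\phi$. We will construct a
morphism $\alpha$ into a finite distributive algebra, and show that
$(\alpha^+)^+$ determines $\phi$ when $\Ff$ is 2-distributive. That hypothesis
is not used until Section~\ref{sec:conclude}.

\subsection{Separation Lemma}

\begin{defin}[Matches]
Let $\tau(f)=\{\phi(t):t\in f\}$ be the set of types of the trees of $f$. A
\emph{match} for a pair of forests $(f,g)$ is a pair of forests $(e,e')$ with
\[
\tau(e)\subseteq\tau(f),\qquad \tau(e')\subseteq\tau(g),\qquad \pi(e)=\pi(e').
\]
Let $K(f,g)\subseteq\Sigma^*$ be the union of the sets $\pi(e)$ over all
matches $(e,e')$ for $(f,g)$.
\end{defin}

Two facts follow from the definition.
\begin{itemize}
\item[(K1)] $K(f,g)$ depends only on the sets $\tau(f),\tau(g)\subseteq H$, and
is monotone in both. In particular, there are finitely many languages $K(f,g)$.
\item[(K2)] The pair $(0,0)$ is a match, and matches for $(f,g)$ are closed
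under componentwise sum. Hence $\varepsilon\in K(f,g)$, and every finite subset
of $K(f,g)$ lies in $\pi(e)$ for a single match $(e,e')$.
\end{itemize}

The next lemma turns a match for the children into a match for the parents.

\begin{lemma}[Lifting]\label{lem:lift}
Let $f$ and $g$ each have a root labeled $a$, and put $F=a^{-1}f$ and
$G=a^{-1}g$. If $\pi(F+G)\subseteq K(F,G)$, then $a\,K(F,G)\subseteq K(f,g)$.
\end{lemma}

\begin{proof}
Let $w\in K(F,G)$. By (K2), there is a match $(E,E')$ for $(F,G)$ with
\[
\pi(E)=\pi(E')\supseteq\pi(F)\cup\pi(G)\cup\{w\}.
\]
Let $a[f_1],\dots,a[f_n]$ be the trees of $f$ with root label $a$, and put
\[
E_i=\{t\in E:\phi(t)\le\phi(f_i)\},\qquad e=\sum_{i=1}^n a[f_i+E_i].
\]
Since $\phi(f_i+E_i)=\phi(f_i)$, we have $\tau(e)\subseteq\tau(f)$. Each tree
of $E$ has the same type as a tree of some $f_i$, and so belongs to some $E_i$.
Therefore
\[
\pi(e)=\{\varepsilon\}\cup a\,\pi(F+E)=\{\varepsilon\}\cup a\,\pi(E).
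\]
The same construction, applied to $g$ and $E'$, gives a forest $e'$ with
$\tau(e')\subseteq\tau(g)$ and $\pi(e')=\{\varepsilon\}\cup a\,\pi(E')$. So
$(e,e')$ is a match for $(f,g)$, and $aw\in\pi(e)$.
\end{proof}

\begin{lemma}\label{lem:regular}
The languages $K(f,g)$ are regular.
\end{lemma}

\begin{proof}
By (K1), it suffices to show that every nonempty quotient $a^{-1}K(f,g)$ has
the form $K(F,G)$. As the quotient is nonempty, some match for $(f,g)$ has a
root labeled $a$ in both components. Since $H$ is finite, we can add finitely
many matches to it and obtain a match $(e,e')$ such that $F=a^{-1}e$ and
$G=a^{-1}e'$ satisfy
\[
\tau(a^{-1}d)\subseteq\tau(F),\quad\tau(a^{-1}d')\subseteq\tau(G)
\qquad\text{for every match $(d,d')$ for $(f,g)$}.
\]
By~\eqref{eq:paths}, each such pair $(a^{-1}d,a^{-1}d')$ is a match for
$(F,G)$, and so $a^{-1}K(f,g)\subseteq K(F,G)$. In particular $(F,G)$ is a
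match for itself, so $\pi(F+G)\subseteq K(F,G)$. Lemma~\ref{lem:lift} and (K1)
now give $a\,K(F,G)\subseteq K(e,e')\subseteq K(f,g)$, which is the reverse
inclusion.
\end{proof}

Apply Proposition~\ref{prop:factor} to the languages $K(f,g)$, with $\Gg$ the
trivial algebra, so that colored paths are ordinary paths. We obtain a morphism
$\alpha$ into a finite distributive algebra $\Dd_1$ such that, for all forests
$f,g,F,G$,
\begin{equation}\label{eq:alpha}
\alpha(f)=\alpha(g)\ \text{ and }\ \pi(f)\subseteq K(F,G)
\quad\Longrightarrow\quad\pi(g)\subseteq K(F,G).
\end{equation}

\begin{lemma}\label{lem:key}
If $\pi_\alpha(f)\subseteq\pi_\alpha(g)$, then $\pi(f)\subseteq K(f,g)$.
\end{lemma}

\begin{proof}
We use induction on the height of $f$. Since $\varepsilon\in K(f,g)$, it
suffices to show $a\,\pi(F)\subseteq K(f,g)$ for each tree $a[F]$ of $f$. Take
$a[g_1],\dots,a[g_n]$ from Proposition~\ref{prop:descent}, and put
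$G=g_1+\dots+g_n$. By induction, $\pi(F)\subseteq K(F,G)$. Since
$\alpha(g_i)=\alpha(F)$, property~\eqref{eq:alpha} gives
$\pi(g_i)\subseteq K(F,G)$ for every $i$. Thus $\pi(F+G)\subseteq K(F,G)$, and
Lemma~\ref{lem:lift} and (K1) yield
\[
a\,\pi(F)\subseteq a\,K(F,G)\subseteq
K\bigl(a[F],\;a[g_1]+\dots+a[g_n]\bigr)\subseteq K(f,g).\qedhere
\]
\end{proof}

Let $\beta=\alpha^+:\Sigma^\Delta\to\Dd_2\wr\Dd_1$ be given by
Proposition~\ref{prop:cover}.

\begin{lemma}[Separation]\label{lem:sep}
If $\beta(f)=\beta(g)$, then there are forests $\hat f,\hat g$ with
$\phi(\hat f)=\phi(f)$, $\phi(\hat g)=\phi(g)$ and $\pi(\hat f)=\pi(\hat g)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:cover}, we have $\alpha(f)=\alpha(g)$, and
$\pi_\alpha(f)\subseteq\pi_\alpha(g')$ for some $g'$ with $\phi(g')=\phi(g)$.
The language $K(f,g')$ contains $\pi(f)$ by Lemma~\ref{lem:key}, and hence
contains $\pi(g)$ by~\eqref{eq:alpha}. By (K2), some match $(e,e')$ for
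$(f,g')$ satisfies $\pi(e)=\pi(e')\supseteq\pi(f)\cup\pi(g)$. Being a match, it
also satisfies $\phi(e)\le\phi(f)$ and $\phi(e')\le\phi(g')=\phi(g)$. Take
$\hat f=f+e$ and $\hat g=g+e'$.
\end{proof}

In particular, if $\phi$ recognizes $\La_1$ and $\La_2$, and no forest in
$\La_1$ has the same path set as a forest in $\La_2$, then
$\beta^{-1}(\beta(\La_1))$ contains $\La_1$ and is disjoint from $\La_2$. This
is the Separation Lemma of~\cite{HKS}, with two factors in place of three.

\subsection{Local Distributivity}

The next lemma takes the place of the Local-Global Theorem of~\cite{HKS}.

\begin{lemma}[Local-Global]\label{lem:local}
Suppose that, for all letters $a$ and forests $f,g$,
\begin{equation}\label{eq:local}
\beta(f)=\beta(g)\quad\Longrightarrow\quad
\phi(a[f+g])=\phi(a[f])+\phi(a[g]).
\end{equation}
Then $\pi_\beta(f)\subseteq\pi_\beta(g)$ implies $\phi(f)\le\phi(g)$.
\end{lemma}

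\begin{proof}
We use induction on the height of $f$. It suffices to show
$\phi(a[F])\le\phi(g)$ for each tree $a[F]$ of $f$. Take $a[g_1],\dots,a[g_n]$
from Proposition~\ref{prop:descent}, and put $G=g_1+\dots+g_n$. By induction,
$\phi(F+G)=\phi(G)$. By idempotence, every nonempty sum of the $g_i$ has
$\beta$-value $\beta(F)$. Repeated use of~\eqref{eq:local} therefore gives
\[
\phi(a[F])+\phi(a[G])=\phi(a[F+G])=\phi(a[G])
=\sum_{i=1}^n\phi(a[g_i])\le\phi(g).\qedhere
\]
\end{proof}

\subsection{Concluding the proof of Theorem~\ref{thm:main}}\label{sec:conclude}

\begin{proof}
Let $\Ff$ be 2-distributive. If $\beta(f)=\beta(g)$, take $\hat f,\hat g$ from
Lemma~\ref{lem:sep}. They have the same path set, so
\[
\phi(a[f+g])=\phi(a[\hat f+\hat g])=\phi(a[\hat f])+\phi(a[\hat g])
=\phi(a[f])+\phi(a[g]).
\]
Thus~\eqref{eq:local} holds. Now let
\[
\psi=\beta^+:\Sigma^\Delta\to\Dd_3\wr\Dd_2\wr\Dd_1,
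\]
and suppose $\psi(f)=\psi(g)$. By Proposition~\ref{prop:cover},
$\pi_\beta(f)\subseteq\pi_\beta(g')$ for some $g'$ with $\phi(g')=\phi(g)$.
Lemma~\ref{lem:local} gives $\phi(f)\le\phi(g)$, and by symmetry
$\phi(f)=\phi(g)$. Every language recognized by $\phi$ is therefore recognized
by $\psi$, and is definable in PDL by Theorem~\ref{thm:bsw}.

For the division, take $\Sigma=V$ and $\phi(v)=v$, so that $\phi$ is onto. If
contexts $p,q$ satisfy $\psi(p)=\psi(q)$, then for every forest $f$ we have
$\psi(pf)=\psi(qf)$, and hence $\phi(p)\phi(f)=\phi(q)\phi(f)$. By
faithfulness, $\phi(p)=\phi(q)$. So $\phi$ factors through $\psi$ on contexts
as well as on forests, and $\Ff$ is a quotient of the image of $\psi$.
\end{proof}

\section{Decidability of 2-Distributivity}\label{sec:decide}

The sets $\tau(f)$ also give a short proof of the second result of~\cite{HKS}.

\begin{theorem}
There is an algorithm that tests a finite forest algebra $\Ff=(H,V)$ for
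2-distributivity.
\end{theorem}

\begin{proof}
As in~\cite{HKS}, it is enough to consider $\Sigma=V$ and $\phi(v)=v$. Indeed,
any morphism from a free algebra into $\Ff$ is a relabeling of letters followed
by $\phi$, and relabeling preserves equality of path sets. Let
\[
R=\{(\tau(f),\tau(g)):\pi(f)=\pi(g)\},
\]
and write $h_S$ for the sum of a set $S\subseteq H$. Since
$\phi(f)=h_{\tau(f)}$, the algebra is 2-distributive if and only if
$v(h_S+h_T)=vh_S+vh_T$ for all $v\in V$ and $(S,T)\in R$.

It remains to compute $R$. We claim that it is the least set of pairs of
subsets of $H$ that contains $(\emptyset,\emptyset)$ and is closed under
componentwise union and under the following rule. For $a\in\Sigma$ and nonempty
families $\mathcal S,\mathcal T$ of subsets of $H$,
\[
\text{from}\quad\Bigl(\bigcup\mathcal S,\;\bigcup\mathcal T\Bigr)
\quad\text{derive}\quad
\bigl(\{\phi(a)h_S:S\in\mathcal S\},\;\{\phi(a)h_T:T\in\mathcal T\}\bigr).
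\]
This least set is computable by a finite iteration.

By~\eqref{eq:paths}, $R$ is closed under union. Suppose that forests $F,G$
witness that the premise of the rule is in $R$. Put
$F_S=\{t\in F:\phi(t)\in S\}$ for $S\in\mathcal S$, and define $G_T$ likewise.
Then $\tau(F_S)=S$ and $\sum_S F_S=F$, and similarly for $G$. So the forests
$\sum_S a[F_S]$ and $\sum_T a[G_T]$ witness that the conclusion is in $R$.

Conversely, let $\pi(f)=\pi(g)$. Then $f$ and $g$ have the same root labels.
For each such label $a$, the pair $(\tau(a^{-1}f),\tau(a^{-1}g))$ is derivable,
by~\eqref{eq:paths} and induction on height. Apply the rule with
$\mathcal S=\{\tau(e):a[e]\in f\}$ and $\mathcal T=\{\tau(e):a[e]\in g\}$. The
union of the results over all root labels $a$ is $(\tau(f),\tau(g))$.
\end{proof}

\section{Discussion}

The number of factors in Theorem~\ref{thm:main} cannot be lowered. The second
example in~\cite[Section~4]{HKS} is a regular language with a 2-distributive
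syntactic algebra that no wreath product of two finite distributive algebras
recognizes. That example is built from two regular languages with no common
path set that no finite distributive algebra separates, so the two factors in
Lemma~\ref{lem:sep} are optimal as well.

We have not addressed $k$-distributive algebras for $k>2$.
Proposition~\ref{prop:cover} and the proof of Lemma~\ref{lem:local} apply to
any morphism $\beta$ into a finite algebra. What remains in that case is to
find a morphism satisfying~\eqref{eq:local} into a wreath product of finite
distributive algebras.

\end{document}
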